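\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Upper Bounds on Maximal Determinants\\ for Almost All Odd Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D_n$ be the largest determinant of a $\{+1,-1\}$ matrix of order $n$.
For odd $n$, let $B_n$ be the classical upper bound of Barba and Ehlich
($n\equiv1 \bmod 4$) or of Ehlich ($n\equiv 3\bmod 4$). We prove that
$D_n\le B_n\exp(-c\log^*n/n)$ for all odd $n$ outside a set of density zero,
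where $c>0$ is absolute and $\log^*$ is the iterated logarithm. Thus, for
every constant $C$, almost no odd order has a design within a factor $1-C/n$
of the bound. The proof has two steps. We first describe all Gram matrices
with determinant close to $B_n^2$, which gives a stability version of
Ehlich's theorem. We then show that none of them decomposes unless
$\sqrt{2n}$, respectively $\sqrt{28n}$, is exceptionally close to a rational
number of bounded denominator.
\end{abstract}

\section{Introduction}

Hadamard's maximal determinant problem is to find $D_n=\max|\det R|$, where
$R$ ranges over the $n\times n$ matrices with entries $\pm1$. When $4$
divides $n$ the answer is conjectured to be $n^{n/2}$. For odd $n$ there is
no conjectured formula. The problem is surveyed in~\cite{survey}.

The general upper bounds for odd orders date from 1933 and 1964. For
$n\equiv1\pmod4$, Barba~\cite{Barba} and Ehlich~\cite{EhlichA} proved that
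$D_n\le B_n$, where
\begin{equation}\label{eq:barba}
B_n^2=(n-1)^{n-1}(2n-1).
\end{equation}
For $n\equiv3\pmod4$ and $n\ge63$, Ehlich~\cite{EhlichB} proved that
$D_n\le B_n$, where
\begin{equation}\label{eq:ehlich}
B_n^2=(n-3)^{n-7}\,\prod_{g=1}^7(n-3+4m_g)\cdot
\Bigl(1-\sum_{g=1}^7\frac{m_g}{n-3+4m_g}\Bigr)
\end{equation}
and $m_1,\dots,m_7$ are integers with sum $n$, as nearly equal as possible.

Equality is rare. In the first case it requires $2n-1$ to be a square, and
Brouwer~\cite{Brouwer} showed that it holds when $n=2q^2+2q+1$ with $q$ an
odd prime power. In the second case Cohn~\cite{Cohn} showed that it requires
$4n/7-3$ to be the square of an integer, and Tamura~\cite{Tamura} obtained
further conditions from the Hasse--Minkowski theorem. These conditions
exclude the extremal Gram matrix, but they do not exclude the very many
matrices whose determinants are only slightly smaller. Such matrices have
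been treated one order at a time by computer. In this way
Orrick~\cite{Orrick} found $D_{15}$, and Brent, Orrick, Osborn and
Zimmermann~\cite{BOOZ} found $D_{19}$ and $D_{37}$ and lowered the upper
bounds for $n=29$, $33$, $45$, $49$, $53$ and $57$. For lower bounds
see~\cite{BOS,records}.

In the computations of~\cite{BOOZ}, nearly every candidate Gram matrix
with determinant near the bound fails to decompose as $RR^T$. Here we prove
that in almost all odd orders every such candidate fails. More precisely,
there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:main}
D_n\le B_n\exp\Bigl(-\frac{c\,\log^*n}{n}\Bigr)
\end{equation}
for all odd $n$ outside a set of density zero. I know of no published bound
that improves on $B_n$ by a factor of this size for a positive proportion of
odd orders. The factor is close to $1$, but the class of matrices to be
excluded is large. Changing one pair of entries of the extremal Gram matrix
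by $4$ alters its determinant by a factor of only $1-O(n^{-2})$. So we must
allow the average number of changes per row to tend to infinity, and the
perturbation may have full rank.

The argument follows the two steps of~\cite{Orrick,BOOZ}, with a theorem in
place of each search. In~\S\ref{sec:gram} we show that a Gram matrix of large
determinant is a sparse perturbation of a block matrix.
In~\S\ref{sec:decomp} we derive constraints on a decomposition from the
identity $GR=RH$, where $G=RR^T$ and $H=R^TR$. This identity is a linear
relative of the Gram-pair constraints of~\cite{Orrick,BOOZ}.
In~\S\ref{sec:main} we combine the constraints with the integrality of the
row sums of $R$. The outcome is a condition of Diophantine approximation on
$\sqrt{2n}$ or $\sqrt{28n}$, from which~(\ref{eq:main}) follows. One lemma,
which adapts Ehlich's symmetrization argument, is proved in the Appendix.

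\section{Definitions}\label{sec:def}

Throughout, $n$ is odd. Constants implied by $O(\cdot)$ are absolute, and
$o(\cdot)$ refers to $n\to\infty$, uniformly over the matrices considered.
The letter $c$ denotes a positive absolute constant, not always the same. We
write $\one$ and $J$ for the all-ones vector and matrix, $\|\cdot\|$ for the
Euclidean or Frobenius norm, $\|\cdot\|_1$ for the sum of the absolute values
of the entries, and $M_x$ for row $x$ of a matrix $M$, regarded as a column
vector. The distance from $t$ to the nearest integer is $\dist(t)$. Put
$\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$, and let $\log^*n$ be the least $j$
with $\tow(j)\ge n$.

\begin{definition}
A \emph{design} is an $n\times n$ matrix with entries $\pm1$. The
\emph{deficiency} of the order $n$ is $\delta_n=n\log(B_n/D_n)$.
\end{definition}

\begin{definition}
A symmetric integer matrix of order $k\le n$ is \emph{admissible} if it is
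positive definite, its diagonal entries equal $n$, and all its entries are
congruent to $n$ modulo $4$.
\end{definition}

These are the candidate principal minors of~\cite{BOOZ}. By negating rows and
columns of a design $R$ we can make the number of $+1$ entries even in every
row and every column; see~\cite[Lemmas 3.1, 3.2]{EhlichA}
and~\cite[\S2]{BOOZ}. If $R$ is nonsingular, then $RR^T$ and $R^TR$ are both
admissible after this normalization.

We treat the two residue classes together, using the following notation.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n \bmod 4$ & $h$ & $s$ & $P$ & $\omega_n$\\
\hline
$1$ & $n-1$ & $1$ & $(1)$ & $\sqrt{2n}$\\
$3$ & $n-3$ & $7$ & $4I_7-J_7$ & $\sqrt{28n}$\\
\hline
\end{tabular}
\end{center}

\begin{definition}
Let $Y$ be the $n\times s$ incidence matrix of a partition of
$\{1,\dots,n\}$ into $s$ blocks. The associated \emph{block matrix} is
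$hI+YPY^T$.
\end{definition}

The determinant of a block matrix with block sizes $m_g$ is the right side
of~(\ref{eq:barba}) or~(\ref{eq:ehlich}). If $G$ is admissible of order $n$,
then $E=G-hI-YPY^T$ has zero diagonal and entries divisible by $4$. In
particular $|E_{xy}|\le E_{xy}^2/4$.

We also use the function $\varphi(t)=t-\log(1+t)$ for $t>-1$. The quotient
$\varphi(t)/t^2=\int_0^1u(1+tu)^{-1}\,du$ is positive and decreasing.

\section{Gram Matrices near the Bounds}\label{sec:gram}

\begin{theorem}\label{thm:stab}
Let $n$ be sufficiently large and let $1\le L\le\log n$. If $G$ is admissible
of order $n$ and $\det G\ge B_n^2e^{-2L/n}$, then there is a partition into
$s$ blocks, of sizes $m_1,\dots,m_s$, such that
\[
G=hI+YPY^T+E,\qquad \|E\|^2=O(Ln),\qquad \sum_g(m_g-n/s)^2=O(Ln).
\]
In particular, the eigenvalues of $G$ lie between $n/2$ and $3n$.
\end{theorem}

The last assertion follows from the others, since each eigenvalue of the
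block matrix is $n$, $2n$, $4n/7$ or $11n/7$ up to an error $o(n)$. The rest
is proved in~\S\S\ref{sub:one}--\ref{sub:three}.

\subsection{Orders congruent to 1 modulo 4}\label{sub:one}

Here $G-hI=J+E$. Let $t_1,\dots,t_n$ be the eigenvalues of $(J+E)/h$, and put
$\rho=\|J+E\|/h$. Since $t_i\le\rho$ and $\sum t_i^2=\rho^2$, the
monotonicity of $\varphi(t)/t^2$ gives $\sum\varphi(t_i)\ge\varphi(\rho)$.
Hence
\[
\log\frac{\det G}{h^n}\le\frac nh-\varphi(\rho),
\qquad\text{whereas}\qquad
\log\frac{B_n^2}{h^n}=\frac nh-\varphi\Bigl(\frac nh\Bigr).
\]
As $\varphi'\ge1/2$ on $[1,\infty)$, we get $\rho\le n/h+4L/n$. On the other
hand $(1+e)^2\ge1+e^2/2$ for $e\in4\Z$, so $h^2\rho^2\ge n^2+\|E\|^2/2$.
Therefore $\|E\|^2=O(Ln)$.

\subsection{Orders congruent to 3 modulo 4}\label{sub:three}

We start from a rough form of the theorem, proved in the Appendix.

\begin{lemma}\label{lem:rough}
Let $n\equiv3\pmod4$, and let $G$ be admissible of order $n$ with
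$\det G\ge B_n^2n^{-2/n}$. Then some partition into seven blocks of sizes
$n/7+o(n)$ has $\|G-hI-YPY^T\|=o(n)$.
\end{lemma}

Choose the partition into seven blocks that minimizes $\|E\|$, where
$G=G_0+E$ and $G_0=hI+YPY^T$. Then $\|E\|=o(n)$. The block sizes are the seven
largest eigenvalues of $YY^T$, so comparison with the partition of
Lemma~\ref{lem:rough} shows that they are $n/7+o(n)$. We shall prove
\begin{equation}\label{eq:loss}
\log\det G\le\log\det G_0-c\,\|E\|^2/n^2 .
\end{equation}
This suffices. Indeed, expanding the logarithm of the right side
of~(\ref{eq:ehlich}) about $m_g=n/7$, subject to $\sum m_g=n$, gives
\[
\log\det G_0=\log B_n^2-\Bigl(\frac{49}{121}+o(1)\Bigr)
\frac1{n^2}\sum_g\Bigl(m_g-\frac n7\Bigr)^2+O(n^{-2}),
\]
and both estimates of Theorem~\ref{thm:stab} then follow
from~(\ref{eq:loss}).

We have $hG_0^{-1}=I-YNY^T$, where $N=P(hI+Y^TYP)^{-1}$ and
\[
nN\to N_0=\tfrac{28}{11}I_7-\tfrac{49}{44}J_7 .
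\]
Put $\nu=YN_0Y^T$, so that $|\nu_{xy}|\le63/44$. Expand
$\log\det(I+G_0^{-1}E)$ to second order. The remainder is
$O(\|E\|^3/n^3)$, and
$\tr\bigl((NY^TEY)^2\bigr)=O(\|E\|_1^2/n^2)=o(\|E\|^2)$. We obtain
\begin{equation}\label{eq:expand}
n^2\log\frac{\det G_0}{\det G}
=\sum_{x,y}\bigl(\tfrac12E_{xy}^2+\nu_{xy}E_{xy}\bigr)
-\frac1n\sum_xE_x^T\nu E_x+o(\|E\|^2).
\end{equation}

Fix a small $\theta>0$. Call $x$ \emph{heavy} if $\|E_x\|^2\ge\theta n$, and
\emph{light} otherwise. There are $o(n)$ heavy indices. For light $x$,
\[
|E_x^T\nu E_x|/n\le\tfrac{63}{44}\|E_x\|_1^2/n\le\theta\|E_x\|^2 .
\]
A pair $(x,y)$ with both indices light, or both heavy, contributes at least
$(\frac12-\frac{63}{176})E_{xy}^2=\frac{25}{176}E_{xy}^2$ to the first sum
in~(\ref{eq:expand}). For heavy $x$, let $z_x$ be $E_x$ with its heavy
coordinates replaced by zero. Then $\|E_x-z_x\|_1=o(\sqrt n\,\|E_x\|)$. So
the remaining terms of~(\ref{eq:expand}) add up to
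$\sum_{x\text{ heavy}}f_x+o(\|E\|^2)$, where
\[
f_x=\|z_x\|^2+2\nu_x^Tz_x-z_x^T\nu z_x/n .
\]
It is therefore enough to show that
\begin{equation}\label{eq:row}
f_x\ge c\,\|z_x\|^2-o(\|E_x\|^2)
\end{equation}
with $c$ independent of $\theta$, and then to take $\theta$ small.

Fix a heavy $x$, and write $G_{xy}=4w_y-1$ with $w_y\in\Z$ for light $y$. Let
$\langle\cdot\rangle_g$ denote the average over the light indices in block
$g$, and put
\[
\alpha_g=\langle w\rangle_g,\quad b=\sum_g\alpha_g-1,\quad
V=\sum_g\bigl(\langle w^2\rangle_g-\alpha_g^2\bigr),\quad
W=\sum_g\langle w(w-1)\rangle_g\ge0 .
\]
Suppose that $x$ is in block $1$, and let $\beta=\alpha-(1,0,\dots,0)$. Up to
an error $o(\|z_x\|^2/n)$, the quantity $f_x/n$ equals
\begin{align*}
&\tfrac{16}7\bigl(V+\|\beta\|^2\bigr)
+\bigl(\tfrac{32}{11}\beta_1-\tfrac{14}{11}b\bigr)
-\bigl(\tfrac{64}{77}\|\beta\|^2-\tfrac4{11}b^2\bigr)\\
&\qquad=\tfrac{64}{77}V+\tfrac{16}{11}W+\tfrac2{11}\,b(1+2b),
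\end{align*}
where we used $W=V+\|\beta\|^2+2\beta_1-b$. An integer-valued variable with
mean $t$ has variance at least $\dist(t)/2$. Thus
$\dist(b)\le\sum_g\dist(\alpha_g)\le2V$. Also $b(1+2b)+\dist(b)\ge b^2$ for
every real $b$. So the last display is at least $\frac2{11}\Psi$, where
$\Psi=V+W+b^2$.

For each block $g$ put
\[
\Lambda_g=\langle(w-1)^2\rangle_g+\sum_{g'\ne g}\langle w^2\rangle_{g'}
=W+b+2-2\alpha_g .
\]
We claim that $\min_g\Lambda_g=O(\Psi)$. Taking $\alpha_g$ largest gives
$\Lambda_g\le W+|b|+2$, which proves the claim unless $\Psi$ is below a small
absolute constant. In that case $\sum\alpha_g(\alpha_g-1)=W-V$ is small, so
$\alpha$ is bounded. The nearest integer vector $a$ has
$\|\alpha-a\|_1\le2V$, so the integers $\sum a_g-1$ and $\sum a_g(a_g-1)$
vanish. Hence $a$ is the unit vector of some block $g$, and
$\Lambda_g=V+\|\alpha-a\|^2\le2V$.

If $x$ were moved to this block $g$, the light part of $\|E_x\|^2$ would
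become $O(n\Lambda_g)$. The heavy part would change by
$o(\sqrt n\,\|E_x\|)+o(n)=o(\|E_x\|^2)$. By the choice of partition the move
does not decrease $\|E_x\|^2$. Therefore
$\|z_x\|^2\le O(n\Psi)+o(\|E_x\|^2)$. This proves~(\ref{eq:row}) and
completes the proof of Theorem~\ref{thm:stab}.

\section{Decomposition Constraints}\label{sec:decomp}

In this section $n$ is sufficiently large, $1\le L\le\log n$, and $R$ is a
design with $|\det R|\ge B_ne^{-L/n}$, normalized as in~\S\ref{sec:def}.
Theorem~\ref{thm:stab} applies to both Gram matrices:
\[
G=RR^T=hI+YPY^T+E,\qquad H=R^TR=hI+Y'PY'^T+E'.
\]
Thus $Y$ partitions the rows of $R$ and $Y'$ partitions its columns. The
operator norm of $R$ is $O(\sqrt n)$. Let $\Pi$ be the orthogonal projection
onto the vectors with sum zero on every row block, and define $\Pi'$ in the
same way for the columns. The identity $GR=RH$ becomes
\begin{equation}\label{eq:comm}
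ER-RE'=RY'PY'^T-YPY^TR .
\end{equation}
The \emph{degree} of row $x$ is $d_x=\|E_x\|^2/n$, and that of column $y$ is
$d'_y=\|E'_y\|^2/n$. We have
\begin{equation}\label{eq:deg}
\sum_xd_x+\sum_yd'_y=O(L),\qquad \|E_x\|_1\le nd_x,\qquad\|E'_y\|_1\le nd'_y .
\end{equation}
Every statement below remains true with rows and columns exchanged.

\subsection{Sums over blocks}

\begin{lemma}\label{lem:block}
We have $\|\Pi RY'\|=O(\sqrt{Ln})$, and every entry of $RY'$ is
$O(\sqrt{Ln})$.
\end{lemma}

\begin{proof}
Multiply~(\ref{eq:comm}) by $\Pi$ on the left and by $Y'$ on the right:
\[
\Pi RY'\,(PY'^TY')=\Pi(ER-RE')Y'.
\]
The right side has norm $O(\sqrt L\,n^{3/2})$. Since $P$ is invertible,
$(PY'^TY')^{-1}$ has norm $O(1/n)$, and the first assertion follows. The
columns of $(I-\Pi)RY'$ are constant on blocks and have norm $O(n)$, so their
entries are $O(\sqrt n)$. This gives the second assertion.
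\end{proof}

\subsection{The degrees occupy few scales}

The next lemma shows that a single row of small degree $d$ cannot occur in
isolation. For instance, if all column degrees were either $0$ or about $d$,
it would force at least $c/d$ columns of degree about $d$.

\begin{lemma}\label{lem:scale}
There is an absolute constant $c_0>0$ such that every row degree $d$ with
$n^{-1/2}\le d\le c_0/L$ satisfies
\[
\sum_y\min(d,d'_y)^2\ge c\,d .
\]
\end{lemma}

\begin{proof}
Let $d=d_x$, $w=R^TE_x$ and $v=E'R_x$. Then
$\|w\|^2=E_x^TGE_x\ge n^2d/2$. The sums of $w$ over the column blocks are the
entries of $(RY')^TE_x$, which are $O(\sqrt{Ln}\cdot nd)$ by
Lemma~\ref{lem:block}. So $\|w-\Pi'w\|^2=O(Ln^2d^2)$, and for small $c_0$ we
get
\[
\|\Pi'w\|\ge\tfrac12\,n\sqrt d\,.
\]
Take row $x$ of~(\ref{eq:comm}) and apply $\Pi'$. The first term on the right
disappears, and Lemma~\ref{lem:block} bounds the second. Thus
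$\|\Pi'w-\Pi'v\|=O(\sqrt{Ln})$. Moreover $\|v\|_1=O(Ln)$, so
$\|v-\Pi'v\|=O(L\sqrt n)$. Hence $\|\Pi'w-v\|=O(L\sqrt n)$.

The entries of $R$ are $\pm1$, so~(\ref{eq:deg}) gives
$|(\Pi'w)_y|\le2nd$ and $|v_y|\le nd'_y$. Applying the inequality
$|a|\le\min(|a|,|b|)+|a-b|$ in each coordinate, we find
\[
\tfrac12\,n\sqrt d\le2n\Bigl(\sum_y\min(d,d'_y)^2\Bigr)^{1/2}+O(L\sqrt n).
\]
The last term is negligible because $n\sqrt d\ge n^{3/4}$.
\end{proof}

\begin{corollary}\label{cor:scale}
The column degrees in $[n^{-1/2},c_0/L]$ lie in $O(L)$ of the intervals
$(2^{-i-1},2^{-i}]$.
\end{corollary}

\begin{proof}
Choose one such degree $a_i$ from each interval that contains one. By
Lemma~\ref{lem:scale} for columns, $c\le\sum_x\min(a_i,d_x^2/a_i)$. For each
$x$, comparison with two geometric series gives
$\sum_i\min(a_i,d_x^2/a_i)=O(d_x)$. Now sum over $i$ and use~(\ref{eq:deg}).
\end{proof}

\subsection{Row sums}

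Let $r=R\one$ be the vector of row sums, and let $\bar r_g$ be its mean on
block~$g$.

\begin{lemma}\label{lem:rows}
\begin{enumerate}
\item[(a)] $\bigl|\sum_g\bar r_g\bigr|=\omega_n+O(L/\sqrt n)$.
\item[(b)] There is a real vector $\gamma$ with $\gamma_y=O(d'_y)$ for all
$y$, such that $\|\Pi(r+R\gamma)\|_1=O(L^{3/2}\sqrt n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda=(\omega_n/s)^2$, which is $2n$ or $4n/7$. By
Theorem~\ref{thm:stab}, both $(G-\lambda I)\one$ and $(H-\lambda I)\one$ have
norm $O(n\sqrt L)$, and $\one^TH\one=\lambda n+O(Ln)$. Let
$\bar r=O(\sqrt n)$ be the mean of $r$. Then
\[
(G-\lambda I)(r-\bar r\one)=R(H-\lambda I)\one-\bar r\,(G-\lambda I)\one
\]
has norm $O(n^{3/2}\sqrt L)$. For a unit vector $u\perp\one$ we have
$u^TGu=n+o(n)$ if $s=1$, and $u^TGu\ge n-o(n)$ if $s=7$. In both cases
$\|(G-\lambda I)u\|\ge cn$. Consequently $\|r-\bar r\one\|^2=O(Ln)$. Since
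$\|r\|^2=\one^TH\one$, it follows that $\bar r^2=\lambda+O(L)$, so
$s|\bar r|=\omega_n+O(L/\sqrt n)$. Finally $\bar r_g-\bar r=O(\sqrt L)$, and
so
\[
\sum_g\bar r_g-s\bar r=\sum_g\Bigl(1-\frac{sm_g}n\Bigr)(\bar r_g-\bar r)
=O(L/\sqrt n).
\]

(b) Put $v=Y'(PY'^TY')^{-1}\one$ and $\gamma=E'v$. The entries of $v$ are
$O(1/n)$, so $\gamma_y=O(d'_y)$. Since $Y'PY'^Tv=\one$,
applying~(\ref{eq:comm}) to $v$ gives $\Pi(r+R\gamma)=\Pi ERv$. By
Lemma~\ref{lem:block} the entries of $Rv$ are $O(\sqrt{L/n})$. The result
follows because $\|E\|_1=O(Ln)$ and $\Pi$ at most doubles $\|\cdot\|_1$.
\end{proof}

\section{The Maximal Determinant for Almost All Odd Orders}\label{sec:main}

\begin{theorem}\label{thm:dioph}
There is a positive integer $C$ with the following property. Let $L$ be a
positive integer and let $n\ge\tow(CL)$ be odd. If $\delta_n\le L$, then there
is an integer $q$ such that
\[
\tow(L)\le q\le\tow(CL)\qquad\text{and}\qquad\dist(q\,\omega_n)\le e^{-q}.
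\]
\end{theorem}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that $\delta_n\ge c\log^*n$ for all odd $n$
outside a set of density zero.
\end{theorem}

Theorem~\ref{thm:main} is the bound~(\ref{eq:main}). The proofs are given
in~\S\S\ref{sub:dioph}--\ref{sub:count}.

\begin{remark}
The exceptional set cannot be omitted, since $\delta_n=0$ for Brouwer's
orders.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:dioph}}\label{sub:dioph}

Let $R$ be a normalized design with $|\det R|=D_n$, and use the notation
of~\S\ref{sec:decomp}. Put $k_i=\tow(L+C_0+3i)$, where $C_0$ is a large
absolute constant. In particular $k_0\ge L/c_0$. A dyadic interval meets at
most two of the intervals $(1/k_{i+1},1/k_i]$. So, by
Corollary~\ref{cor:scale}, there is an absolute $C_1$ such that one of these
intervals with $0\le i\le C_1L$ contains no column degree. Here $C$ is taken
so large that all the $k_{i+1}$ concerned are at most $\sqrt{\tow(CL)}$, and
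hence at most $\sqrt n$. For this $i$ write
\[
k=k_i,\qquad k'=k_{i+1},\qquad\eta=(k')^{-1/5}.
\]

Let $\Sigma$ be the set of columns of degree greater than $1/k$, and let
$p=|\Sigma|$. By~(\ref{eq:deg}), $p=O(Lk)$, so $p\le k^2$. Let $R_\Sigma$ be
the submatrix formed by these columns, and let $\sigma_x\in\{\pm1\}^p$ be its
row $x$. Write $\gamma_\Sigma$ for the restriction to $\Sigma$ of the vector
$\gamma$ of Lemma~\ref{lem:rows}, and $\gamma_0$ for $\gamma$ with these
coordinates replaced by zero.

The columns outside $\Sigma$ have degree at most $1/k'$. Therefore
$\|\gamma_0\|^2=O(L/k')$ and $\|\Pi R\gamma_0\|_1=O(n\sqrt{L/k'})$. By
Lemma~\ref{lem:block}, every column of $R$ has mean $O(\sqrt{L/n})$ on every
row block, and $\|\gamma\|_1=O(L)$. So Lemma~\ref{lem:rows}(b) gives, for $x$
in block $g$,
\begin{equation}\label{eq:approx}
r_x=\bar r_g-\gamma_\Sigma^T\sigma_x+\varepsilon_x,
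\end{equation}
where
\[
\sum_x|\varepsilon_x|=O\bigl(n\sqrt{L/k'}+L^{3/2}\sqrt n\bigr)\le\eta^2n .
\]
Call $x$ \emph{good} if $|\varepsilon_x|\le\eta$. At most $\eta n$ rows are
not good.

We claim that the differences $\sigma_x-\sigma_{x'}$, for good $x,x'$ in a
common block, span $\mathbb{R}^p$. If not, there is a unit vector $u$ such
that $u^T\sigma_x$ has a constant value $b_g$ on the good rows of each block
$g$. On every row $|u^T\sigma_x|\le k$, and the sum of $u^T\sigma_x$ over a
block is $O(k\sqrt{Ln})$. Hence $b_g=O(k\eta)$, and
$\|R_\Sigma u\|^2=O(k^2\eta n)$. But $R_\Sigma^TR_\Sigma$ is a principal
submatrix of $H$, so $\|R_\Sigma u\|^2\ge n/2$. This is a contradiction when
$C_0$ is large.

Let $M$ be a nonsingular $p\times p$ matrix whose rows are such differences,
and put $q_0=|\det M|$. (If $p=0$, put $q_0=1$.) The entries of $M$ are $0$
and $\pm2$. So $q_0$, and the norm $\|\cdot\|_1$ of each row of the adjugate
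of $M$, are at most $Q=(2k^2)^{k^2}$.

The row sums $r_x$ are integers. By~(\ref{eq:approx}), each coordinate of
$M\gamma_\Sigma$ is therefore within $2\eta$ of an integer. Multiplying by
the adjugate, we see that each coordinate of $q_0\gamma_\Sigma$ is within
$2Q\eta$ of an integer. Now apply~(\ref{eq:approx}) to one good row in each
block. This gives $\dist(q_0\bar r_g)\le3k^2Q\eta$ for every $g$. By
Lemma~\ref{lem:rows}(a),
\[
\dist(q_0\,\omega_n)\le21k^2Q\eta+O(QL/\sqrt n)\le22k^2Q\eta .
\]
Take $q=kq_0$. Since $k'=2^{2^{2^k}}$ and $k$ is large, we have $kQ\le k'$
and $22k^3Q\eta\le e^{-kQ}$. Thus $\tow(L)\le q\le\tow(CL)$ and
$\dist(q\,\omega_n)\le e^{-q}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:count}

Let $X$ be large and put $L=\lfloor(\log^*X-2)/C\rfloor$, so that
$\tow(CL)\le\log_2X$. We count the odd $n\in(X/2,X]$ with $\delta_n\le L$.
Each has an integer $q$ as in Theorem~\ref{thm:dioph}.

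Fix $q$ and the class of $n$ modulo $4$. There are $O(q\sqrt X)$
possibilities for the integer nearest to $q\,\omega_n$. Each confines $n$ to
an interval of length $O(\sqrt X\,e^{-q}/q)$. So $q$ accounts for
$O(Xe^{-q}+q\sqrt X)$ values of $n$. Summing over $q$, the total is
\[
O\bigl(Xe^{-\tow(L)}+\sqrt X\,\log^2X\bigr)=o(X).
\]
Every other odd $n\in(X/2,X]$ has $\delta_n>L\ge c\log^*n$. Let $X$ run
through the powers of $2$. \qed

\subsection{Discussion}

Theorem~\ref{thm:dioph} also applies to explicit sequences. For
\[
n=8t^2+4\lfloor t\sqrt3\rfloor+1\qquad\text{or}\qquad
n=28t^2+4\lfloor t\sqrt3\rfloor+3,
\]
the number $\omega_n$ tends modulo $1$ to $\sqrt3$ or $2\sqrt3$ as
$t\to\infty$. Either limit $\xi$ satisfies $\dist(q\xi)\ge c/q>e^{-q}$ for
all large $q$. Hence $\delta_n\to\infty$ along both sequences.

The results fall short of a solution of the maximal determinant problem.
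They do not determine $D_n$ for any new $n$, and they do not decide whether
Ehlich's bound is attained for some $n>3$. The constants are far too large to
help with the orders tabulated in~\cite{BOOZ}, and even orders are not
treated. The function $\log^*n$ comes from the need for a gap in the degrees
wide enough to absorb the determinant $q_0$. I do not know the true order of
$\delta_n$ for a typical odd $n$.

\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:rough}}

Ehlich~\cite{EhlichB} proved that~(\ref{eq:ehlich}) bounds the determinant of
every admissible matrix of order $n$. He also proved (his Theorem~2.1,
restated in the Appendix of~\cite{BOOZ}) that the largest determinant of an
admissible matrix of order $k$ exceeds $h$ times that of order $k-1$, for
$2\le k\le n$. Together these give
\begin{equation}\label{eq:black}
\det M/h^k\le B_n^2/h^n
\qquad\text{for every admissible $M$ of order $k\le n$.}
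\end{equation}
Ehlich's proof replaces one index by a copy of another, as in Zykov's
symmetrization~\cite{Zykov} for graphs. We replace many indices at once and
compare the result with~(\ref{eq:black}).

\subsection*{Copying indices}

Put $A=G-hI$, and let $t_i$ be the eigenvalues of $A/h$. For large $n$ we
have $\det G\ge h^n$, so $\sum\varphi(t_i)\le\tr A/h\le4$. Hence
$\|A\|=O(n)$, and the eigenvalues of $G$ lie between $cn$ and $O(n)$. Define
\[
\Gamma=AG^{-1}A,\qquad K=hG^{-1}A=A-\Gamma .
\]
Both are symmetric, $\Gamma$ is positive semidefinite, and
$K_{xx}+\Gamma_{xx}=3$. Call $x$ \emph{tame} if $\|A_x\|^2\le n\log n$. All
but $o(n)$ indices are tame. For tame $x$ we have $K_{xx}=O(\log n)$ and
$\|K_x\|^2=O(n\log n)$.

Let $u\in\Z^n$ have $u_x\ge-1$ and $\sum u_x\le0$, and put $U=\diag(u)$. Form
$A_u$ from $A$ by repeating each index $x$ exactly $1+u_x$ times, and let
$G_u=hI+A_u$. This matrix has diagonal $n$ and entries congruent to $3$
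modulo $4$, and
\[
\det(G_u/h)=\det\bigl(I+A(I+U)/h\bigr)=\det(G/h)\,\det(I+KU/h).
\]
Put $\zeta^2=h^{-2}\sum_{x,y}|u_xu_y|K_{xy}^2$. The squared moduli of the
eigenvalues of $KU/h$ have sum at most $\zeta^2$. Suppose that
$\zeta\le1/2$. Then the symmetric matrix
$hI+(I+\tau U)^{1/2}A(I+\tau U)^{1/2}$ is nonsingular for $0\le\tau\le1$, so
it remains positive definite. At $\tau=1$ its second summand has the same
nonzero eigenvalues as $A_u$. Hence $G_u$ is admissible,
and~(\ref{eq:black}) gives
\begin{equation}\label{eq:test}
\frac1h\sum_xu_xK_{xx}-\frac1{2h^2}\sum_{x,y}u_xu_yK_{xy}^2
\le O(\zeta^3)+\frac{2\log n}n .
\end{equation}

Let $j=\lfloor n^{3/4}\rfloor$, $\epsilon=j/h$ and $\eta=n^{-1/9}$. Let $S$
be any set of $j$ tame indices, and let $x$ be tame. Write
\[
\mu_x=\avg_{y\in S}K_{xy}^2,\qquad\kappa=\avg_{y,z\in S}K_{yz}^2 .
\]
Take $u=j\one_{\{x\}}-\one_S$. Then
$\zeta^2\le\epsilon^2(K_{xx}^2+2\mu_x+\kappa)=O(\epsilon\log n)$, so
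$\zeta\le\eta$. Dividing~(\ref{eq:test}) by $\epsilon^2/2$, we get
\begin{equation}\label{eq:clone}
\frac2\epsilon\avg_{y\in S}(K_{xx}-K_{yy})+2\mu_x-K_{xx}^2-\kappa
\le O\bigl(\eta(\log^2n+\mu_x+\kappa)\bigr).
\end{equation}
Average this over $x\in S$. The first term cancels and $\mu_x$ averages to
$\kappa$. Therefore
\begin{equation}\label{eq:kappa}
\kappa\le\avg_{y\in S}K_{yy}^2+O(\eta\log^2n)=O(\log^2n).
\end{equation}

Suppose now that $K_{yy}\le K_{xx}$ for all $y\in S$. Then
$K_{yy}^2\le K_{xx}^2+O(\log n)(K_{xx}-K_{yy})$. So~(\ref{eq:clone})
and~(\ref{eq:kappa}) give first $\mu_x=O(\log^2n)$, and then, for large $n$,
\[
\avg_{y\in S}\Bigl(\frac{K_{xx}-K_{yy}}\epsilon+2K_{xy}^2-2K_{xx}^2\Bigr)
\le n^{-1/10}.
\]
As $S$ is arbitrary, for each tame $x$ the bracket exceeds $n^{-1/10}$ for
fewer than $j$ of the tame $y$ with $K_{yy}\le K_{xx}$. Next take
$u=-\one_S$ in~(\ref{eq:test}). With~(\ref{eq:kappa}) this gives
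$\avg_{y\in S}K_{yy}\ge-o(1)$, so $K_{yy}\ge-o(1)$ for all but $j$ tame
indices. We conclude that all but $o(n^2)$ pairs $(x,y)$ satisfy
\begin{equation}\label{eq:pairs}
K_{yy}=K_{xx}+o(1),\qquad|K_{xy}|\le K_{xx}+o(1).
\end{equation}

\subsection*{The block structure}

For a pair satisfying~(\ref{eq:pairs}),
\[
|A_{xy}|\le|K_{xy}|+\tfrac12(\Gamma_{xx}+\Gamma_{yy})\le3+o(1),
\]
so $A_{xy}\in\{-1,3\}$. If $A_{xy}=3$, then
\[
c\,\|A_x-A_y\|^2/n\le\Gamma_{xx}+\Gamma_{yy}-2\Gamma_{xy}
=2K_{xy}-K_{xx}-K_{yy}\le o(1),
\]
so rows $x$ and $y$ of $A$ differ in $o(n)$ places. The graph whose edges are
the pairs with $A_{xy}=3$ thus has $o(n^3)$ induced paths on three vertices.
By the induced removal lemma~\cite{AFKS}, all such paths can be removed by
changing $o(n^2)$ pairs. The resulting graph is a disjoint union of cliques,
of sizes $m_1\ge m_2\ge\cdots$.

Let $G_0$ have diagonal $n$, entries $3$ within these cliques, and entries
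$-1$ between them. Then $F=G-G_0$ has zero diagonal, $o(n^2)$ nonzero entries
and norm $O(n)$. So $\|F\|_1=o(n^2)$. It follows that
$4\sum m_i^2-3n=\one^TG_0\one\ge cn^2$, and hence that
\[
T=1-\sum_i\frac{m_i}{h+4m_i}=\sum_i\frac{4m_i^2}{h(h+4m_i)}-\frac3h\ge c .
\]
The matrix $G_0+J$ is block diagonal, with diagonal blocks $hI+4J$, and
$T=1-\one^T(G_0+J)^{-1}\one$. So the eigenvalues of $G_0$ lie between $Th$
and $5n$, and the off-diagonal entries of $G_0^{-1}$ are $O(n^{-2})$. In
particular $\tr(G_0^{-1}F)=o(1)$. The eigenvalues of
$G_0^{-1/2}FG_0^{-1/2}$ are bounded and exceed $-1$, and on this range
$\varphi(t)\ge ct^2$. Therefore
\[
\log\det G\le\log\det G_0+o(1)-c\,\|F\|^2/n^2 .
\]
Since $\det G_0\le B_n^2$, we obtain $\|F\|=o(n)$ and
$\det G_0/B_n^2\to1$.

\subsection*{The block sizes}

It remains to show that $m_i/n\to1/7$ for $i\le7$. The other $o(n)$ indices
can then be added to any block. Pass to a subsequence on which
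$m_i/n\to\alpha_i$ for every $i\ge1$, and put
$\alpha_0=1-\sum_{i\ge1}\alpha_i$. As $m_i/n\le1/i$, the ratio
$\det G_0/h^n=T\prod(1+4m_i/h)$ converges to
\[
\Phi(\alpha)=T(\alpha)\,e^{4\alpha_0}\prod_{i\ge1}(1+4\alpha_i),
\qquad T(\alpha)=1-\alpha_0-\sum_{i\ge1}\frac{\alpha_i}{1+4\alpha_i}\,.
\]
Every sequence of nonnegative parts with sum at most $1$ is, after
reordering, a limit of partitions. So~(\ref{eq:black}) shows that our
$\alpha$ maximizes $\Phi$.

If two parts $a,b$ vary with $a+b$ fixed, then $\Phi$ is an affine function
of $ab$. Its slope is a positive multiple of $2Z-1$, where
\[
Z=T(\alpha)+\frac a{1+4a}+\frac b{1+4b}
\]
depends only on $\alpha_0$ and the other parts. At a maximum, splitting a
positive part cannot increase $\Phi$, so $T(\alpha)<1/2$. Merging two very
small positive parts would then increase $\Phi$, so there are only finitely
many positive parts. Turning an amount $t$ of $\alpha_0$ into a new part
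multiplies $\Phi$ by $1+(4/T(\alpha)-8)t^2+O(t^3)$, so $\alpha_0=0$.

For $k$ equal parts, $\Phi=(4/k)(1+4/k)^{k-1}$. The logarithm of this
expression has second derivative $(k-16)/(k(k+4)^2)$, and its first
derivative tends to $0$ as $k\to\infty$. So it is unimodal. The values of
$\Phi$ at $k=6,7,8$ are $8.573\ldots$, $8.604\ldots$ and $8.542\ldots$. Thus
a maximizer with equal parts has seven parts.

Finally, suppose that a maximizer has two unequal positive parts. Their
product can be increased or decreased, so $Z=1/2$, and merging them gives a
maximizer with fewer parts. Repeating this, we reach seven equal parts. At
the last merge the six other parts equal $1/7$, so
$Z=1-6/11\ne1/2$. This contradiction proves Lemma~\ref{lem:rough}. \qed

\end{document}
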